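\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A Short Proof of the PCO Oracle Inequality for Diffusion Paths]
{A Short Proof of the PCO Oracle Inequality for I.I.D. Paths of Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Drift estimation ; Bandwidth selection ; PCO method ; Oracle inequality ; Martingales.}

\begin{abstract}
We give a short proof of the oracle inequality of Marie and Rosier for the PCO selection of the two bandwidths of a Nadaraya-Watson drift estimator. One maximal inequality for real martingales, proved here, replaces the concentration inequality for U-statistics, Bernstein's inequality and the analysis of the variance term. The same argument weakens the condition $Nh_0^3\geqslant 1$ on the smallest bandwidth to $Nh_0\geqslant 1$, and lowers the remainder from $(1+\lambda)^3/N$ to $(1+\lambda)^2/N$.
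\end{abstract}
\maketitle
\noindent\textbf{MSC2020 subject classifications.} 62G05 ; 62M05 ; 60G42.

\section{Introduction}\label{sec_intro}
Let $X$ solve the scalar stochastic differential equation
\begin{equation}\label{sde}
dX_t=b(X_t)dt+\sigma(X_t)dW_t,\qquad X_0=x_0,\qquad t\in[0,T],
\end{equation}
driven by a Brownian motion $W$. We observe the solutions $X^1,\dots,X^N$ driven by independent copies $W^1,\dots,W^N$ of $W$, and we want to estimate $b$.

\medskip
For such data, Comte and Genon-Catalot \cite{CGC20} study least squares projection estimators. Kernel estimators are studied by Della Maestra and Hoffmann \cite{DMH22}, in the wider setting of McKean-Vlasov models, and by Marie and Rosier \cite{MR23}, whose construction we now recall. Fix $t_0\in[0,T)$ and put $\tau:=T-t_0$. Let $p_t$ be the density of $X_t$, let $f:=\tau^{-1}\int_{t_0}^Tp_t\,dt$, and let $K$ be a kernel. The functions $bf$ and $f$ are estimated by
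\[
\widehat{bf}_{N,h}(x):=\frac1{N\tau}\sum_{i=1}^N\int_{t_0}^TK_h(X_t^i-x)dX_t^i,
\qquad
\widehat f_{N,h}(x):=\frac1{N\tau}\sum_{i=1}^N\int_{t_0}^TK_h(X_t^i-x)dt,
\]
and $b$ by the ratio $\widehat{bf}_{N,h}/\widehat f_{N,h'}$. Each bandwidth is chosen by penalized comparison to overfitting (PCO), a method due to Lacour, Massart and Rivoirard \cite{LMR17}. The main result of \cite{MR23}, Theorem 5.2, states that the selected numerator and denominator are almost as accurate as the best ones in their collections. Our purpose is to prove it in a simpler way.

\medskip
We first describe the known proof, which follows the scheme of \cite{LMR17}. It\^o's formula turns the stochastic integral into a bounded functional of the path, for which five estimates are established (\cite{MR23}, Lemma A.4). These are inserted into the exponential inequality for degenerate U-statistics of \cite{HRB03,GN16}, which has four parameters to be bounded (Lemma A.5), and twice into Bernstein's inequality (Lemmas A.6 and A.7). The error of the criterion is then controlled by a deterministic bias-variance sum, and a further step shows that this sum is close to the loss. The almost sure bound on the squared norm of the functional is of order $h^{-3}$, so the smallest bandwidth $h_0$ has to satisfy $Nh_0^3\geqslant 1$. The other PCO oracle inequalities that we know also rest on the U-statistics inequality: see \cite{VLMR19} for densities, \cite{CM21,HM20} for regression, and the later papers \cite{MR24,MS25} for diffusions.

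\medskip
We compare the error of the criterion with the loss directly. Its main part is an off-diagonal double sum, and each half of that sum is an integral of the partial sums of the estimation error against a martingale. The point is that these partial sums cannot be much larger than the complete sum. Indeed, the norm of a random walk can decrease only through the components of the steps along the current position. Here these components form a \emph{real} martingale of size $N^{-1/2}$, whatever the bandwidth. So the variance of the estimators never enters, and only one-dimensional projections have to be controlled. As nothing needs to be bounded almost surely, the condition $Nh_0\geqslant 1$ is enough. Section 6 of \cite{MR23} mentions this relaxation as a difficulty left unresolved.

\medskip
The devices that we combine are classical. The martingale structure of a degenerate U-statistic was used for kernel estimators by Hall \cite{HALL84}, and it also underlies \cite{HRB03}. Dividing an integrand by an increasing process and then summing by parts comes from Garsia's proofs of the Burkholder-Davis-Gundy inequalities (see \cite{GARSIA73,GS72}). The convexity bound in our Step 2 is a discrete Tanaka inequality, used in the manner of the pathwise martingale inequalities of Beiglb\"ock and Siorpaes \cite{BS15}.

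\medskip
Section \ref{sec_prelim} contains the assumptions and an exponential moment bound. The oracle inequality is stated in Section \ref{sec_pco} and discussed in Section \ref{sec_conclusion}. All the proofs are in Appendix \ref{sec_proofs}.

\medskip
\noindent\textbf{Notations and conventions:}
\begin{itemize}
\item A kernel is an integrable function on $\mathbb R$ with integral $1$. We write $K_h:=h^{-1}K(\cdot/h)$, $f_h:=K_h\ast f$ and $(bf)_h:=K_h\ast(bf)$.
\item The norm of $\mathbb L^p(\mathbb R,dx)$ is $\|.\|_p$, and $\|.\|_\infty$ is the supremum norm. For a weight $\rho\geqslant0$, the inner product and the norm of $\mathbb L^2(\mathbb R,\rho(x)dx)$ are $\langle.,.\rangle_{2,\rho}$ and $\|.\|_{2,\rho}$.
\item Stochastic integrals depending on a parameter are taken in a jointly measurable version. We set $0/0:=0$.
\item Statements of \cite{MR23} are numbered as in the arXiv version.
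\end{itemize}

\section{Preliminaries: assumptions and an exponential moment}\label{sec_prelim}
Three assumptions are in force throughout the paper. Each follows from the hypotheses of \cite{MR23}, Theorem 5.2 (see Remark \ref{rem_compare}).

\begin{assumption}\label{ass_lip}
Both coefficients of Equation \eqref{sde} are globally Lipschitz.
\end{assumption}

\begin{assumption}\label{ass_density}
There are constants $\mathfrak c_0,\mathfrak m_0>0$ such that each $X_t$, $t\in(0,T]$, has a density satisfying
\[
p_t(x)\leqslant\mathfrak c_0t^{-1/2}\exp(-\mathfrak m_0(x-x_0)^2/t)\ ;\quad\forall x\in\mathbb R.
\]
\end{assumption}

\begin{assumption}\label{ass_kernels}
$K$ is an even, continuous and square integrable kernel, and $\delta$ is a nonnegative bounded kernel.
\end{assumption}

\noindent
Since $\tau^{-1}\int_{t_0}^Tt^{-1/2}dt\leqslant2T^{-1/2}$, the density $f$ has Gaussian tails:
\begin{equation}\label{tail}
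f(x)\leqslant2\mathfrak c_0T^{-1/2}\exp(-\mathfrak m_0(x-x_0)^2/T)\ ;\quad\forall x\in\mathbb R.
\end{equation}
To handle the numerator and the denominator together, let $(\alpha,\gamma)$ be either $(b,\sigma)$ or $(1,0)$. For a continuous function $g$, put
\begin{equation}\label{def_J}
J(g):=\frac1\tau\int_{t_0}^Tg(X_t)\big(\alpha(X_t)dt+\gamma(X_t)dW_t\big).
\end{equation}
When $g$ is bounded, $\int g^2\gamma^2f$ is finite by \eqref{tail}. The It\^o integral is then centered, and $\mathbb E(J(g))=\int g\alpha f$.

\begin{proposition}\label{prop_laplace}
There are constants $\varepsilon\in(0,1]$ and $\mathfrak c_{\ref{prop_laplace}}>0$ such that every continuous $g\in\mathbb L^2(\mathbb R,dx)$ with $\|g\|_\infty\leqslant\varepsilon$ satisfies
\[
\mathbb E\big(e^{J(g)-\mathbb E(J(g))}\big)\leqslant\exp(\mathfrak c_{\ref{prop_laplace}}\|g\|_2^2).
\]
\end{proposition}

\section{Risk bounds on the PCO estimators}\label{sec_pco}
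Take $h_0,h_0'\in[1/N,1]$ and nonempty finite sets $\mathcal H_N\subset[h_0,1]$ and $\mathcal H_N'\subset[h_0',1]$. The bandwidths selected in \cite{MR23} are
\begin{align*}
\widehat h&\in\arg\min_{h\in\mathcal H_N}\{\|\widehat{bf}_{N,h}-\widehat{bf}_{N,h_0}\|_{2,\delta}^2+\mathrm{pen}(h)\},\\
\widehat h'&\in\arg\min_{h\in\mathcal H_N'}\{\|\widehat f_{N,h}-\widehat f_{N,h_0'}\|_2^2+\mathrm{pen}'(h)\},
\end{align*}
where
\begin{align*}
\mathrm{pen}(h)&:=\frac2{N^2\tau^2}\sum_{i=1}^N\left\langle\int_{t_0}^TK_h(X_t^i-\cdot)dX_t^i,\int_{t_0}^TK_{h_0}(X_t^i-\cdot)dX_t^i\right\rangle_{2,\delta},\\
\mathrm{pen}'(h)&:=\frac2{N^2\tau^2}\sum_{i=1}^N\left\langle\int_{t_0}^TK_h(X_t^i-\cdot)dt,\int_{t_0}^TK_{h_0'}(X_t^i-\cdot)dt\right\rangle_2.
\end{align*}
Our argument gives an inequality between norms, with leading constant $1$.

\begin{theorem}\label{thm_main}
Under Assumptions \ref{ass_lip}, \ref{ass_density} and \ref{ass_kernels}, there is a deterministic constant $\mathfrak c_{\ref{thm_main}}>0$, independent of $N$, $h_0$, $h_0'$, $\mathcal H_N$ and $\mathcal H_N'$, such that the following holds for every $\lambda>0$.
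\begin{enumerate}
\item With probability at least $1-8|\mathcal H_N|e^{-\lambda}$,
\[
\|\widehat{bf}_{N,\widehat h}-bf\|_{2,\delta}\leqslant\min_{h\in\mathcal H_N}\|\widehat{bf}_{N,h}-bf\|_{2,\delta}
+3\|(bf)_{h_0}-bf\|_{2,\delta}+\mathfrak c_{\ref{thm_main}}\frac{1+\lambda}{\sqrt N}.
\]
\item With probability at least $1-8|\mathcal H_N'|e^{-\lambda}$,
\[
\|\widehat f_{N,\widehat h'}-f\|_2\leqslant\min_{h\in\mathcal H_N'}\|\widehat f_{N,h}-f\|_2
+3\|f_{h_0'}-f\|_2+\mathfrak c_{\ref{thm_main}}\frac{1+\lambda}{\sqrt N}.
\]
\end{enumerate}
\end{theorem}

\noindent
Squaring these bounds yields the theorem of Marie and Rosier.

\begin{corollary}\label{cor_MR}
Put $\mathfrak c_{\ref{cor_MR}}:=4\max\{9,\mathfrak c_{\ref{thm_main}}^2\}$. On the respective events of Theorem \ref{thm_main}, for every $\vartheta\in(0,1)$,
\begin{multline*}
\|\widehat{bf}_{N,\widehat h}-bf\|_{2,\delta}^2\leqslant(1+\vartheta)\min_{h\in\mathcal H_N}\|\widehat{bf}_{N,h}-bf\|_{2,\delta}^2\\
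+\frac{\mathfrak c_{\ref{cor_MR}}}\vartheta\left[\|(bf)_{h_0}-bf\|_{2,\delta}^2+\frac{(1+\lambda)^2}N\right]
\end{multline*}
and
\[
\|\widehat f_{N,\widehat h'}-f\|_2^2\leqslant(1+\vartheta)\min_{h\in\mathcal H_N'}\|\widehat f_{N,h}-f\|_2^2
+\frac{\mathfrak c_{\ref{cor_MR}}}\vartheta\left[\|f_{h_0'}-f\|_2^2+\frac{(1+\lambda)^2}N\right].
\]
\end{corollary}

\begin{remark}\label{rem_compare}
Theorem 5.2 of \cite{MR23} consists of these two inequalities with the larger remainder $(1+\lambda)^3/N$. (Its second part prints $\mathcal H_N$ for the collection $\mathcal H_N'$ in which $\widehat h'$ is selected.) Its hypotheses imply ours:
\begin{itemize}
\item Assumptions \ref{ass_lip} and \ref{ass_density} and our conditions on $K$ are part of Assumptions 2.1, 2.2 and 3.1 there.
\item By Assumption 5.1 there, $\delta$ is a positive kernel with a bounded derivative. It is thus bounded, since $\delta(x)\leqslant\int_x^{x+1}\delta+\|\delta'\|_\infty\leqslant1+\|\delta'\|_\infty$.
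\item The condition $Nh_0^3\geqslant1$ implies $Nh_0\geqslant1$, and the condition on $h_0'$ is unchanged.
\end{itemize}
We do not use the other hypotheses of that theorem, in particular the boundedness of $\sigma$, the differentiability of $K$, $\delta$ and $p_t$, and the condition $t_0>0$.
\end{remark}

\section{Concluding remarks}\label{sec_conclusion}
By Theorem \ref{thm_main}, the bandwidth of the numerator may be selected in $[1/N,1]$, as in density estimation. The restriction to $[N^{-1/3},1]$ was a feature of the earlier proof only. Taking $h_0=1/N$ is useful, because the bias at $h_0$ appears in the remainder.

\medskip
The four steps of Subsection \ref{sec_proof_main} use no property of diffusions or of kernels beyond Lemma \ref{lem_max} and a bound on the norm of the mean of the overfitting estimator. That lemma in turn follows from the scalar bound \eqref{laplace_u}. The proof therefore applies to PCO selection among empirical means in any separable Hilbert space where these two bounds hold. We have not tried to optimize the constants.

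\appendix
\section{Proofs}\label{sec_proofs}
Besides It\^o's isometry, we use three textbook facts.
\begin{itemize}
\item[(F1)] A continuous local martingale $L$ started at $0$, with quadratic variation $[L]$, satisfies $\mathbb E(\exp(L_T-[L]_T/2))\leqslant1$.
\item[(F2)] A nonnegative supermartingale with $Z_0=1$ satisfies $\mathbb P(\max_kZ_k\geqslant e^\lambda)\leqslant e^{-\lambda}$ (Ville's inequality).
\item[(F3)] Let $\mu$ be a finite measure, and let $G_t(x)$ be a predictable process depending measurably on $x$, with $\mathbb E\iint G_t(x)^2dt\,\mu(dx)<\infty$. Then the integrals of $G$ against $dW_t$ and $\mu(dx)$ commute almost surely (stochastic Fubini theorem; see \cite{PROTTER05}, Chapter IV, Theorem 65).
\end{itemize}

\subsection{Proof of Proposition \ref{prop_laplace}}
The function $w:=2|\alpha|+2\gamma^2/\tau$ grows at most quadratically. By \eqref{tail}, we can choose $\varepsilon\in(0,1]$ so that
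\[
\mathfrak c_{\ref{prop_laplace}}:=\|(w+w^2e^{\varepsilon w})f\|_\infty<\infty.
\]
Put $L_t:=2\tau^{-1}\int_{t_0}^t(g\gamma)(X_v)dW_v$ and $\psi:=2g\alpha+2g^2\gamma^2/\tau$, so that
\[
2J(g)=\Big(L_T-\frac12[L]_T\Big)+\frac1\tau\int_{t_0}^T\psi(X_t)dt.
\]
The Cauchy-Schwarz inequality with (F1), and then Jensen's inequality in $t$, give
\[
\big[\mathbb E(e^{J(g)})\big]^2\leqslant\mathbb E\left[\exp\left(\frac1\tau\int_{t_0}^T\psi(X_t)dt\right)\right]\leqslant\int e^\psi f.
\]
Now $\psi\leqslant2g\alpha+g^2w$ and $|\psi|\leqslant|g|w\leqslant\varepsilon w$. Hence
\[
e^\psi\leqslant1+\psi+\psi^2e^{|\psi|}\leqslant1+2g\alpha+g^2(w+w^2e^{\varepsilon w}),
\]
and $\int e^\psi f\leqslant1+2\mathbb E(J(g))+\mathfrak c_{\ref{prop_laplace}}\|g\|_2^2$. It remains to use $1+y\leqslant e^y$ and take square roots.\qed

\subsection{Proof of Theorem \ref{thm_main}}\label{sec_proof_main}
We prove both parts at once. For part (1), take $(\alpha,\gamma,\rho)=(b,\sigma,\delta)$. For part (2), take $(\alpha,\gamma,\rho)=(1,0,1)$ and drop the primes. We write $\langle.,.\rangle$ and $\|.\|$ for the inner product and the norm of $\mathbb H:=\mathbb L^2(\mathbb R,\rho(x)dx)$.

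Let $J^i$ be the functional \eqref{def_J} computed from $(X^i,W^i)$, and let $\Phi_h^i(x):=J^i(K_h(\cdot-x))$. This is a random element of $\mathbb H$, because $\rho$ is bounded and, by Jensen's inequality and It\^o's isometry,
$\mathbb E(\|\Phi_h^i\|_2^2)\leqslant2\|K_h\|_2^2\int(\alpha^2+\gamma^2/\tau)f<\infty$. Put
\[
s:=\alpha f,\qquad s_h:=K_h\ast s,\qquad
\widehat s_h:=\frac1N\sum_{i=1}^N\Phi_h^i,\qquad
\xi_h^i:=\frac{\Phi_h^i-s_h}N.
\]
In both cases $s$ is the target, $\widehat s_h$ is its estimator, and $\widehat h$ minimizes
\[
\mathrm{crit}(h):=\|\widehat s_h-\widehat s_{h_0}\|^2+\frac2{N^2}\sum_{i=1}^N\langle\Phi_h^i,\Phi_{h_0}^i\rangle.
\]
A sequence $u_1,\dots,u_N$ of random elements of $\mathbb H$ is called \emph{predictable} if each $u_j$ is measurable with respect to $(W^1,\dots,W^{j-1})$. We need one lemma, which is proved after the theorem.

\begin{lemma}\label{lem_max}
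There is a constant $\kappa>0$ with the following property. For every $N\geqslant1$, $h\geqslant1/N$ and $\lambda>0$, and every predictable sequence $(u_j)$ in the unit ball of $\mathbb H$, with probability at least $1-2e^{-\lambda}$,
\[
\max_{1\leqslant k\leqslant N}\Big|\sum_{j=k}^N\langle u_j,\xi_h^j\rangle\Big|\leqslant r:=\frac{2\kappa(1+\lambda)}{\sqrt N}.
\]
\end{lemma}

\subsubsection{Steps of the proof}
Put $y_h^i:=(\Phi_h^i-s)/N$. The estimation error is $e_h:=\widehat s_h-s=\sum_iy_h^i$, and we write $\ell_h:=\|e_h\|$.

\medskip
\noindent\textbf{Step 1. Expansion of the criterion.} From $e_{h_0}=s_{h_0}-s+\sum_j\xi_{h_0}^j$, $\Phi_h^i/N=y_h^i+s/N$ and $\Phi_{h_0}^i/N=\xi_{h_0}^i+s_{h_0}/N$, we get
\begin{align*}
\langle e_h,e_{h_0}\rangle&=\sum_{i,j}\langle y_h^i,\xi_{h_0}^j\rangle+\langle e_h,s_{h_0}-s\rangle,\\
\frac1{N^2}\sum_i\langle\Phi_h^i,\Phi_{h_0}^i\rangle&=\sum_i\langle y_h^i,\xi_{h_0}^i\rangle+\frac{\langle e_h,s_{h_0}\rangle}N+\frac{\langle s,\widehat s_{h_0}\rangle}N.
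\end{align*}
Since $\widehat s_h-\widehat s_{h_0}=e_h-e_{h_0}$, the diagonal terms cancel in the criterion:
\begin{equation}\label{expansion}
\mathrm{crit}(h)=C+\ell_h^2-2\langle e_h,z\rangle-2\sum_{i\neq j}\langle y_h^i,\xi_{h_0}^j\rangle.
\end{equation}
Here $z:=s_{h_0}-s-s_{h_0}/N$ and $C:=\ell_{h_0}^2+2\langle s,\widehat s_{h_0}\rangle/N$ do not depend on $h$.

\medskip
\noindent\textbf{Step 2. The complete sum controls the partial sums.} Fix $h\in\mathcal H_N$. For $0\leqslant k\leqslant N$, put
\[
S_k:=\sum_{i\leqslant k}y_h^i\qquad\text{and}\qquad M_k:=s_h-s+\sum_{i\leqslant k}\xi_h^i.
\]
The sequence $u_j:=M_{j-1}/\|M_{j-1}\|$ is predictable and lies in the unit ball, so
\[
\|M_j\|\geqslant\langle u_j,M_j\rangle=\|M_{j-1}\|+\langle u_j,\xi_h^j\rangle.
\]
Sum over $j>k$, note that $M_N=e_h$, and apply Lemma \ref{lem_max}. With probability at least $1-2e^{-\lambda}$, we obtain $\|M_k\|\leqslant\ell_h+r$ for all $k$. As $S_k=M_k-(1-k/N)M_0$, on the same event
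\begin{equation}\label{partial_sums}
\max_{0\leqslant k\leqslant N}\|S_k\|\leqslant2(\ell_h+r).
\end{equation}

\medskip
\noindent\textbf{Step 3. The off-diagonal sum.} Put $R_0:=0$ and $R_j:=\max_{k<j}\|S_k\|$ for $1\leqslant j\leqslant N$. The sequence $v_j:=S_{j-1}/R_j$ is predictable and lies in the unit ball. Summation by parts gives
\[
\sum_{i<j}\langle y_h^i,\xi_{h_0}^j\rangle
=\sum_{j=1}^NR_j\langle v_j,\xi_{h_0}^j\rangle
=\sum_{k=1}^N(R_k-R_{k-1})\sum_{j=k}^N\langle v_j,\xi_{h_0}^j\rangle.
\]
Since $(R_k)$ is nondecreasing, Lemma \ref{lem_max} bounds the absolute value of the right-hand side by $rR_N$, with probability at least $1-2e^{-\lambda}$. With \eqref{partial_sums}, this shows that
\[
\mathbb P\bigg(\Big|\sum_{i<j}\langle y_h^i,\xi_{h_0}^j\rangle\Big|>2r(\ell_h+r)\bigg)\leqslant4e^{-\lambda}.
\]
Reversing the order of the sample changes neither its law nor $\ell_h$, so the same bound holds for the sum over $i>j$. Thus, with probability at least $1-8|\mathcal H_N|e^{-\lambda}$,
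\begin{equation}\label{off_diagonal}
\Big|\sum_{i\neq j}\langle y_h^i,\xi_{h_0}^j\rangle\Big|\leqslant4r(\ell_h+r)\ ;\quad\forall h\in\mathcal H_N.
\end{equation}

\medskip
\noindent\textbf{Step 4. Conclusion.} Put $a:=4r+\|z\|$, and note that $8r^2\leqslant a^2/2$. On the event \eqref{off_diagonal}, Equality \eqref{expansion} gives
\[
|\mathrm{crit}(h)-C-\ell_h^2|\leqslant2a\ell_h+a^2/2\ ;\quad\forall h\in\mathcal H_N.
\]
So $\mathrm{crit}(\widehat h)\leqslant\mathrm{crit}(h)$ implies $(\ell_{\widehat h}-a)^2\leqslant(\ell_h+a)^2+a^2\leqslant(\ell_h+2a)^2$. Hence, for every $h\in\mathcal H_N$,
\[
\ell_{\widehat h}\leqslant\ell_h+3a\leqslant\ell_h+3\|s_{h_0}-s\|+\frac{24\kappa(1+\lambda)}{\sqrt N}+\frac{3\|s_{h_0}\|}N.
\]
Finally, $\|s_{h_0}\|\leqslant\|\rho\|_\infty^{1/2}\|K\|_1\|s\|_2$ by Young's inequality, and $\|s\|_2$ is finite by \eqref{tail}. The theorem follows.\qed

\subsubsection{Proof of Lemma \ref{lem_max}}
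Let $u\in\mathbb H$ be deterministic with $\|u\|\leqslant1$, so that $\|u\rho\|_2^2\leqslant\|\rho\|_\infty$. The function $g:=K_h\ast(u\rho)$ is continuous. Since $h\geqslant1/N$, the Young and Cauchy-Schwarz inequalities give
\[
\|g\|_2\leqslant\|\rho\|_\infty^{1/2}\|K\|_1
\qquad\text{and}\qquad
\|g\|_\infty\leqslant\|\rho\|_\infty^{1/2}\|K\|_2\sqrt N.
\]
Exchanging the integrals in $x$ and $t$ shows that $\langle u,\Phi_h^j\rangle=J^j(g)$ almost surely. For the $dt$ term, the exchange is valid because $|K_h|\ast|u\rho|$ is bounded. The $dW$ term occurs only when $\rho=\delta$. There (F3) applies with $\mu(dx)=\delta(x)dx$ and $G_t(x)=u(x)K_h(X_t-x)\sigma(X_t)$, since
\[
\mathbb E\iint G_t(x)^2dt\,\mu(dx)\leqslant\tau\|\sigma^2f\|_\infty\|K_h\|_2^2<\infty.
\]
Moreover, $\mathbb E(J^j(g))=\int gs=\langle u,s_h\rangle$ because $K$ is even. Put
\[
\kappa:=\|\rho\|_\infty^{1/2}\max\{\|K\|_2/\varepsilon,\ \mathfrak c_{\ref{prop_laplace}}^{1/2}\|K\|_1\}.
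\]
Proposition \ref{prop_laplace}, applied to $g/(\kappa\sqrt N)$, gives
\begin{equation}\label{laplace_u}
\mathbb E\big[\exp\big(\kappa^{-1}\sqrt N\langle u,\xi_h^j\rangle\big)\big]\leqslant e^{1/N}.
\end{equation}
Now let $(u_j)$ be as in the lemma. As $\xi_h^j$ is independent of $(W^1,\dots,W^{j-1})$, Inequality \eqref{laplace_u} holds conditionally on these paths with $u=\pm u_j$. So the two sequences
\[
Z_k^\pm:=\exp\bigg(\pm\frac{\sqrt N}\kappa\sum_{j\leqslant k}\langle u_j,\xi_h^j\rangle-\frac kN\bigg),\qquad0\leqslant k\leqslant N,
\]
are positive supermartingales started at $1$. By (F2), with probability at least $1-2e^{-\lambda}$, we have $|\sum_{j\leqslant k}\langle u_j,\xi_h^j\rangle|\leqslant\kappa(1+\lambda)/\sqrt N=r/2$ for all $k$. Each sum in the lemma is a difference of two such sums.\qed

\subsection{Proof of Corollary \ref{cor_MR}}
For $x,y,z\geqslant0$ and $\vartheta\in(0,1)$,
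\[
(x+y+z)^2\leqslant(1+\vartheta)x^2+\Big(1+\frac1\vartheta\Big)(y+z)^2\leqslant(1+\vartheta)x^2+\frac4\vartheta(y^2+z^2).
\]
Take for $x$, $y$ and $z$ the three terms on the right-hand side of either inequality of Theorem \ref{thm_main}.\qed

\end{document}
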